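# A short proof that the left-regular representation of a Lie supergroup is super unitary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuynman's theorem says that the left-regular representation of a Lie supergroup on $C_c^\infty(G)$ extends uniquely to a super unitary representation on $L^2(G)$, and it identifies the domain. We give a short proof. The one analytic ingredient is an $L^1$ Stokes theorem for the invariant Berezin integral, proved with cut-off functions built from the adjoint representation.

## 1. Known results and what is new

With the standard definition of a unitary representation of a Lie supergroup [CCTV], the regular representation is not unitary even for $\mathbb R^{0|1}$. De Goursac and Michel [GM] introduced a wider notion, and proved the equivalence of its global and infinitesimal forms. Tuynman [T17, T19] gave a related definition. His main theorem is that, with this definition, the left-regular representation of every connected Lie supergroup is super unitary. The sequel [T26] builds on this work. I know of no other proof of the theorem.

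The proof in [T17] rests on:

- the equivalence of global and infinitesimal representations, proved by splitting the Baker–Campbell–Hausdorff series (§4);
- a theory of metrics and densities on Batchelor bundles (§§5–6);
- a change-of-variables theorem for Berezin integrals with odd parameters (§7);
- closed formulas for the invariant vector fields and the invariant density (§9);
- Poulsen's description of smooth vectors [P].

**What is new.** We prove the full theorem, including the global action, the maximal domain and uniqueness, without any of these results. Connectedness is not needed. The proof has two ingredients.

1. If $F$ and a right-invariant derivative $X^RF$ are integrable, then $X^RF$ has integral zero (Proposition 3).
2. The supergroup is generated by its body and by elements $\exp(\epsilon X)$ with $\epsilon^2=0$ (Lemma 4). Invariance and uniqueness therefore need only be checked to first order.

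The first ingredient also repairs a step of [T17]. The last lemma of §9 there proves skew-symmetry on the maximal domain using coordinates in which an odd right-invariant field $f^R$ equals $\partial/\partial\xi$. Since $(\partial/\partial\xi)^2=0$, such coordinates exist only if $[f,f]=0$. This fails for every nonzero odd element of $\mathfrak{osp}(1|2)$. My comparison is with the arXiv text; I have not checked how this step reads in [T19].

**Credit for methods.** Invariant Berezin integration of compactly supported functions is well known [AH, CZ], and we reprove the little we need. Without compact support, boundary terms can occur [AHP]. The cut-off method for excluding such terms goes back to Gaffney [Gaf]. Weights on the body that dominate the adjoint representation appear in Alldridge's work [A]; our weight is a superfunction, nilpotent part included. Generators like those of Lemma 4 are used by Gavarini [Gav]. The Sobolev argument in the last step is the classical one for ordinary Lie groups.

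## 2. The theorem

### Conventions

Let $\mathbb K=\mathbb R$ or $\mathbb C$. Let $\mathcal A$ be the real Grassmann algebra on infinitely many generators; each of its elements involves only finitely many of them. Parity is written $p(\cdot)$. Complex conjugation acts on coefficients only.

As in [T04, T17], a Lie supergroup $G$ is regarded as the group of its $\mathcal A$-points. Its body $G_0\subset G$ is a second countable Lie group, and $\mathfrak g$ is its real Lie superalgebra. Fix a basis
$$(E_a)=(e_1,\dots,e_d,f_1,\dots,f_n)$$
of $\mathfrak g$, with $e_i$ even and $f_j$ odd.

We use textbook calculus on $G$: the maps $\exp$ and $\operatorname{Ad}$, Taylor's formula, the chain rule and the Berezinian. We also use the standard product coordinates
$$G_0\times\mathbb R^{0|n}\cong G,\qquad (x,\xi)\mapsto x\exp\Big(\sum_j\xi_jf_j\Big),$$
an isomorphism of supermanifolds [T04, VI.1.7].

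For a normed graded space $V$, a map $G\to V\otimes\mathcal A$ is smooth when it has the form $\sum_{I\subset\{1,\dots,n\}}\xi^IF_I(x)$. Here the $F_I:G_0\to V$ are smooth, and are extended to $\mathcal A$-points by their finite Taylor expansions. In particular,
$$C^\infty(G)=C^\infty(G_0,\Lambda),\qquad \Lambda=\Lambda_{\mathbb K}[\xi_1,\dots,\xi_n].$$
We declare the monomials $\xi^I$ orthonormal. We write $|F|$ for the pointwise norm of $F$, which is a function on $G_0$. Then $|FF'|\le C|F||F'|$, where $C$ denotes a constant that may change from line to line.

The left-regular action is $(\rho(g)\psi)(h)=\psi(g^{-1}h)$. Let $X^L$ and $X^R$ be the left- and right-invariant vector fields of $X\in\mathfrak g$, and put $\tau(X)=-X^R$. Then $\tau$ is a representation of $\mathfrak g$ by real superderivations.

**Whenever we write $\epsilon X$, the element $X\in\mathfrak g$ is homogeneous, and $\epsilon\in\mathcal A$ has the same parity and satisfies $\epsilon^2=0$.** With this convention,
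$$\rho(\exp\epsilon X)=1+\epsilon\,\tau(X),\qquad \rho(y)\tau(X)\rho(y)^{-1}=\tau(\operatorname{Ad}(y)X)\quad(y\in G_0).\tag{1}$$

Left translation by $y\in G_0$ is $(x,\xi)\mapsto(yx,\xi)$. So $\rho(y)$, and $\tau(X)$ for even $X$, act on each coefficient $\psi_I$ in the classical way.

### The two scalar products

In a product chart $z=(x_1,\dots,x_d,\xi_1,\dots,\xi_n)$, write $\partial/\partial z_a=\sum_bP_{ab}E_b^L$. Put $m=\pm\operatorname{Ber}P$, with the sign that makes its body positive. The left-invariant Berezin density is $m\,dx\,d\xi$. Under a left translation, or a change of product chart, $z\mapsto z'$, the chain rule gives
$$m(z)=\pm\operatorname{Ber}(\partial z'/\partial z)\,m(z').\tag{2}$$
In particular, $m\,dx$ is a left-invariant $\Lambda$-valued density on $G_0$. Hence $m\,dx=\Delta\,d\mu$, where $\mu$ is a left Haar measure and $\Delta\in\Lambda$ is real and even, with constant term $1$. We never need to compute $\Delta$.

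Let $[q]$ be the coefficient of $\xi_1\cdots\xi_n$ in $q\in\Lambda$. For $|F|\in L^1(\mu)$, put
$$\int_GF=\int_{G_0}[F\Delta]\,d\mu .$$
Let $H=L^2(G)=L^2(G_0,\mu;\Lambda)$, with its Hilbert product $\langle\cdot,\cdot\rangle$, and set
$$S(\chi,\psi)=\int_G\overline\chi\,\psi\qquad(\chi,\psi\in H).$$

These are the forms $\langle\cdot,\cdot\rangle_{\mathbf g}$ and $\mathscr S_{\mathbf g}$ that [T17] attaches to a left-invariant super metric $\mathbf g$. To see this, choose the basis so that $\mathbf g$ has matrix $\operatorname{diag}(1_d,\,i1_n)$ in the frame $E_a^L$. The metric density $|\operatorname{Ber}(\mathbf g_{ab})|^{1/2}$ in a product chart is then $m$. Along $\xi=0$ we have $\partial/\partial\xi_j=f_j^L$, so the induced volume on $G_0$ is $\mu$ and the induced fibre metric makes the $\xi^I$ orthonormal.

### Super unitary representations

The following definitions are Tuynman's. A *super Hilbert space* is a graded Hilbert space, with orthogonal even and odd parts, together with a continuous nondegenerate sesquilinear form $S$ satisfying
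$$S(\psi,\chi)=(-1)^{p(\chi)p(\psi)}\overline{S(\chi,\psi)}.$$
The form is extended to coefficients $\lambda\in\mathcal A$ by $S(\chi,\psi\lambda)=S(\chi,\psi)\lambda$ and $S(\chi\lambda,\psi)=S(\chi,\lambda\psi)$.

A *proto super unitary representation* is a pair $(\mathcal E,\pi)$. Here $\mathcal E$ is a dense graded subspace, and $\pi$ is a homomorphism from $G$ to the even automorphisms of $\mathcal E\otimes\mathcal A$, such that:

- **(U1)** every $\pi(g)$ preserves $S$;
- **(U2)** for each $\psi\in\mathcal E$, the map $G\to\mathcal E\otimes\mathcal A$, $g\mapsto\pi(g)\psi$, is smooth;
- **(U3)** for $x\in G_0$, the map $\pi(x)$ preserves $\langle\cdot,\cdot\rangle$ on $\mathcal E$.

It is *super unitary* if it has no proper extension with these properties.

Its *infinitesimal form* is $(\pi_0,\mathcal E,d\pi)$. Here $\pi_0$ is the unitary representation of $G_0$ obtained by continuity, and $d\pi(X)\psi\in\mathcal E$ is the derivative along $X$, at the identity, of the map in (U2). Equivalently,
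$$\pi(\exp\epsilon X)=1+\epsilon\,d\pi(X).\tag{3}$$

Let $\rho_0$ be the unitary representation of $G_0$ on $H$ by left translations, and put
$$\mathcal D_\rho=\{\psi\in C^\infty(G):\ \tau(X_1)\cdots\tau(X_k)\psi\in H\ \text{ for all }k\ge0,\ X_i\in\mathfrak g\}.$$

**Theorem** (Tuynman). *The triple $(H,\langle\cdot,\cdot\rangle,S)$ is a super Hilbert space, and the following hold.*

**(a)** *For $\mathcal D=C_c^\infty(G)$ and for $\mathcal D=\mathcal D_\rho$, the pair $(\mathcal D,\rho)$ is a proto super unitary representation with infinitesimal form $(\rho_0,\mathcal D,\tau)$.*

**(b)** *Every proto super unitary representation on $H$ that extends $(C_c^\infty(G),\rho)$ is a restriction of $(\mathcal D_\rho,\rho)$.*

*Consequently, $(\mathcal D_\rho,\rho)$ is the unique super unitary representation extending $(C_c^\infty(G),\rho)$.*

## 3. An $L^1$ Stokes theorem

In this section $X\in\mathfrak g$ is homogeneous.

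**Lemma 1.** *If $F\in C_c^\infty(G)$, then $\int_G\tau(X)F=0$.*

*Proof.* By a partition of unity on $G_0$, we may assume that $F$ is supported in a product chart. There write $\tau(X)=\sum_at_a\partial_a$. Left translation by $\exp(-\epsilon X)$ is $z_a\mapsto z_a+\epsilon t_a$. The first-order term of the Berezinian is the supertrace, so (2) becomes
$$\sum_a\epsilon t_a\,\partial_am+m\sum_a(-1)^{p(z_a)}\partial_a(\epsilon t_a)=0 .$$
The Leibniz rule now gives
$$\epsilon\,m\,\tau(X)F=\sum_a(-1)^{p(z_a)}\partial_a(\epsilon t_a\,mF).$$
As $\epsilon$ is arbitrary, $m\,\tau(X)F=\sum_a\pm\,\partial_a(t_amF)$. A derivative in an odd variable has no top coefficient, and a derivative in an even variable integrates to zero. ∎

We want to remove the support condition by cut-offs. The difficulty is that the coefficients of $\tau(X)$ grow with the adjoint representation. We therefore build that representation into the exhaustion function.

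**Lemma 2.** *There is a real even $w\in C^\infty(G)$ whose coefficient $w_\emptyset:G_0\to[1,\infty)$ is proper and which satisfies*
$$|w|+|\tau(X)w|\le C\,w_\emptyset .$$

*Proof.* We start from a smooth proper function $r:G_0\to[1,\infty)$ with bounded left-invariant first derivatives. This is classical, and we recall a construction.

Give $G_0$ a left-invariant, hence complete, Riemannian metric. On its $j$-th component, $j\geq 1$, let $\ell$ be $j$ plus the distance to a base point. Then $\ell$ is proper, and $|\ell(xy)-\ell(x)|\le\operatorname{dist}(1,y)$ for $y$ in the identity component. Take a test function $\phi\ge0$ on that component with integral $1$, and put $r(x)=\int\ell(xy)\phi(y)\,d\mu(y)$. Then
$$r(xs)-\ell(x)=\int\big(\ell(xy)-\ell(x)\big)\,\phi(s^{-1}y)\,d\mu(y).$$
So $r$ is smooth. Evaluating and differentiating at $s=1$ shows that $r-\ell$ and the left-invariant first derivatives of $r$ are bounded.

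Regard $r$ as a function on $G$ independent of $\xi$. Each $E_b^L$ commutes with the translations $(x,\xi)\mapsto(yx,\xi)$. It is therefore a combination of the left-invariant fields of $G_0$ and the $\partial/\partial\xi_j$, with coefficients depending only on $\xi$. Hence $|E_b^Lr|\le C$.

Define a matrix $A$ of real superfunctions, and a function $\alpha\geq0$ on $G_0$, by
$$\operatorname{Ad}(g^{-1})E_a=\sum_bA_{ab}(g)E_b,\qquad \alpha(x)^2=\sum_{a,b}A_{ab}(x,0)^2 .$$
Then $A(gh)=A(g)A(h)$, and we have three estimates.

- Since $A(x,\xi)=A(x,0)A(1,\xi)$, we have $|A_{ab}|\le C\alpha$.
- Since $A(\exp(-\epsilon X)g)=A(\exp(-\epsilon X))A(g)$, we have $\tau(X)A=MA$ for a constant real matrix $M$. Thus $|\tau(X)A_{ab}|\le C\alpha$.
- Since $E_a^R=\sum_bA_{ab}E_b^L$, we have $|\tau(X)r|\le C\alpha$.

Now put
$$w=r+\sum_{a,b}A_{ab}^2 .$$
This function is even, and $w_\emptyset=r+\alpha^2$ is proper. The three estimates and the Leibniz rule give
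$$|w|+|\tau(X)w|\le r+C\alpha+C\alpha^2\le Cw_\emptyset.\qquad∎$$

**Proposition 3.** *If $F\in C^\infty(G)$ and both $|F|$ and $|\tau(X)F|$ lie in $L^1(\mu)$, then $\int_G\tau(X)F=0$.*

*Proof.* Choose a real $\beta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
$$\zeta_k=\beta(w/k)=\sum_{j=0}^n\frac1{j!}\,\beta^{(j)}\Big(\frac{w_\emptyset}k\Big)\Big(\frac{w-w_\emptyset}k\Big)^j .$$
This even function equals $1$ where $w_\emptyset<k$, and is supported in the compact set $\{w_\emptyset\le2k\}$. On that set, Lemma 2 bounds $|w|/k$ and $|\tau(X)w|/k$ independently of $k$. So $\zeta_k$ and $\tau(X)\zeta_k=\beta'(w/k)\,\tau(X)w/k$ are uniformly bounded.

It follows that
$$\tau(X)(\zeta_kF)=(\tau(X)\zeta_k)F+\zeta_k\,\tau(X)F$$
is dominated by $C(|F|+|\tau(X)F|)$. It converges pointwise to $\tau(X)F$, and its integral is zero by Lemma 1. Dominated convergence finishes the proof. ∎

## 4. Proof of the theorem

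**Lemma 4.** *The group $G$ is generated by $G_0$ and the elements $\exp(\epsilon X)$.*

*Proof.* After multiplying by an element of $G_0$, we may assume that $g\in G$ has body $1$. Then $g=\exp(\sum_az_aE_a)$. The $z_a$ lie in the augmentation ideal $\mathcal N$ of a Grassmann subalgebra with finitely many generators, and $\mathcal N$ is nilpotent.

Suppose that all $z_a$ lie in $\mathcal N^k$, with $k\ge1$. By Taylor's formula, multiplying elements whose exponential coordinates lie in $\mathcal N^k$ adds those coordinates modulo $\mathcal N^{2k}$. Write $-z_a=\sum_i\epsilon_{ai}$, where each $\epsilon_{ai}\in\mathcal N^k$ is a real multiple of a monomial of parity $p(E_a)$. Then $\epsilon_{ai}^2=0$, and $g\prod_{a,i}\exp(\epsilon_{ai}E_a)$ has coordinates in $\mathcal N^{2k}$. Repeating this finitely many times, we reach the identity. ∎

We also record a sign computation. Let $T$ be a homogeneous operator on a graded subspace of $H$. Let $\epsilon$ have the parity of $T$ and square zero. For homogeneous $\chi,\psi$,
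$$S(\chi+\epsilon T\chi,\ \psi+\epsilon T\psi)-S(\chi,\psi)=\pm\Big(S(T\chi,\psi)+(-1)^{p(T)p(\chi)}S(\chi,T\psi)\Big)\epsilon .$$
Thus the maps $1+\epsilon T$ preserve $S$ if and only if $T$ is graded skew-symmetric:
$$S(T\chi,\psi)+(-1)^{p(T)p(\chi)}S(\chi,T\psi)=0.\tag{4}$$

### Step 1. The super Hilbert space

The pairing $(q,q')\mapsto[\overline q\,q'\Delta]$ on $\Lambda$ is nondegenerate. Indeed, $\Delta$ is invertible, and $[\xi^I\xi^K]$ is $\pm1$ when $I,K$ are complementary and $0$ otherwise. Hence
$$S(\chi,\psi)=\langle\chi,J\psi\rangle\tag{5}$$
for a constant invertible matrix $J$ acting on $\Lambda$. So $S$ is continuous and nondegenerate. It is graded symmetric because $\Lambda$ is supercommutative and $\Delta$ is real. The even and odd parts of $H$ are orthogonal by construction.

### Step 2. The action, (U1) and (U3)

Let $\mathcal D$ be $C_c^\infty(G)$ or $\mathcal D_\rho$. It is dense, graded and stable under $\tau(\mathfrak g)$. By (1), it is also stable under $\rho(G_0)$.

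The space $\mathcal D\otimes\mathcal A$ embeds in the space of all $\mathbb K\otimes\mathcal A$-valued functions on $G$. To check injectivity, evaluate a given tensor at points $(x,\xi)$, with $x\in G_0$ and the $\xi_j$ distinct generators of $\mathcal A$ not occurring in it. On the space of all functions, $\rho$ is already a group action by even $\mathcal A$-linear maps. By (1) and Lemma 4, it preserves $\mathcal D\otimes\mathcal A$.

Elements of $G_0$ preserve both scalar products, because $\mu$ is left invariant. In particular (U3) holds.

For homogeneous $\chi,\psi\in\mathcal D$, both $\overline\chi\psi$ and
$$\tau(X)(\overline\chi\psi)=\overline{\tau(X)\chi}\;\psi+(-1)^{p(X)p(\chi)}\,\overline\chi\;\tau(X)\psi$$
are integrable, by Cauchy–Schwarz. Proposition 3 gives (4) for $T=\tau(X)$. Therefore every $\rho(\exp\epsilon X)$ preserves $S$, and Lemma 4 gives (U1).

### Step 3. Smoothness

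For $\psi\in\mathcal D$, define $O_\psi:G_0\to\mathcal D$ by $O_\psi(x)=\rho_0(x)\psi$. For even $X$, the fundamental theorem of calculus and Minkowski's inequality give
$$\Big\|\frac{\rho_0(\exp tX)\psi-\psi}{t}-\tau(X)\psi\Big\|_H\le\sup_{|s|\le|t|}\big\|(\rho_0(\exp sX)-1)\tau(X)\psi\big\|_H .$$
The right side tends to $0$ with $t$, since translation is continuous in $L^2$. So the identity $X^LO_\psi=O_{\tau(X)\psi}$, which holds pointwise on $G$, also holds in norm. By iteration, $O_\psi$ is smooth, and its norm derivatives lie in $\mathcal D$ and equal its pointwise derivatives.

Let $g=x\exp(\sum_j\eta_jf_j)$, with $x\in G_0$ and $\eta_j\in\mathcal A$ odd. Taylor's formula gives
$$\rho(g)\psi=\rho(x)\sum_{k=0}^n\frac1{k!}\Big(\sum_j\eta_j\tau(f_j)\Big)^k\psi=\sum_I\eta^I\,O_{\psi^I}(x),\tag{6}$$
where the $\psi^I\in\mathcal D$ do not depend on $g$.

The function $\psi(g^{-1}h)$ is smooth in $(g,h)$. So the left side of (6) extends to $\mathcal A$-points $x$ by Taylor expansion with pointwise derivatives. These equal the norm derivatives, so (6) holds on all of $G$, with each $O_{\psi^I}$ replaced by its Taylor extension. This is (U2).

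Comparing (1) with (3) shows that the infinitesimal form is $(\rho_0,\mathcal D,\tau)$. This proves (a).

### Step 4. Maximality and uniqueness

Let $(\mathcal E,\pi)$ extend $(C_c^\infty(G),\rho)$, and let $X$ be homogeneous. By (3) and (U1), the operator $d\pi(X)$ satisfies (4) on $\mathcal E$. It equals $\tau(X)$ on $C_c^\infty(G)$.

The differential operator $\tau(X)$ acts on $\Lambda$-valued distributions on $G_0$. For fixed homogeneous $\chi\in C_c^\infty(G)$, the identity (4) for $\tau(X)$ extends by continuity from test functions $\psi$ to distributions $\psi$. Hence, for $\psi\in\mathcal E$,
$$S(\chi,d\pi(X)\psi)=-(-1)^{p(X)p(\chi)}S(\tau(X)\chi,\psi)=S(\chi,\tau(X)\psi).$$
By (5), $d\pi(X)\psi=\tau(X)\psi$ as distributions.

Since $d\pi(X)$ preserves $\mathcal E$, all the distributions $\tau(X_1)\cdots\tau(X_k)\psi$ lie in $H$. Take the $X_i$ even. The right-invariant fields frame the tangent bundle of $G_0$, so every coordinate derivative of every $\psi_I$ is locally square integrable. By Sobolev's lemma, $\psi$ is smooth. Thus $\mathcal E\subset\mathcal D_\rho$, and $d\pi=\tau$ on $\mathcal E$.

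By (1) and (3), $\pi$ and $\rho$ agree on $\mathcal E\otimes\mathcal A$ at every $\exp(\epsilon X)$. They also agree at every $x\in G_0$, since $\pi(x)$ and $\rho_0(x)$ are isometries that coincide on the dense subspace $C_c^\infty(G)$. By Lemma 4 they agree on all of $G$. This proves (b).

So $(\mathcal D_\rho,\rho)$ is the greatest extension of $(C_c^\infty(G),\rho)$. It is therefore maximal, and it is the only maximal extension. ∎

## References

[A] A. Alldridge, *Fréchet globalisations of Harish-Chandra supermodules*, arXiv:1403.4055.

[AH] A. Alldridge, J. Hilgert, *Invariant Berezin integration on homogeneous supermanifolds*, arXiv:0911.3251.

[AHP] A. Alldridge, J. Hilgert, W. Palzer, *Integration on non-compact supermanifolds*, arXiv:1106.1967.

[CCTV] C. Carmeli, G. Cassinelli, A. Toigo, V. S. Varadarajan, *Unitary representations of super Lie groups and applications to the classification and multiplet structure of super particles*, Comm. Math. Phys. 263 (2006), 217–258.

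[CZ] K. Coulembier, R. B. Zhang, *Invariant integration on orthosymplectic and unitary supergroups*, arXiv:1201.4154.

[Gaf] M. P. Gaffney, *A special Stokes's theorem for complete Riemannian manifolds*, Ann. of Math. 60 (1954), 140–145.

[Gav] F. Gavarini, *Lie supergroups vs. super Harish-Chandra pairs: a new equivalence*, arXiv:1609.02844.

[GM] A. de Goursac, J.-P. Michel, *Superunitary representations of Heisenberg supergroups*, arXiv:1601.07387.

[P] N. S. Poulsen, *On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups*, J. Funct. Anal. 9 (1972), 87–120.

[T04] G. M. Tuynman, *Supermanifolds and Supergroups: Basic Theory*, Kluwer, 2004.

[T17] G. M. Tuynman, *Super unitary representations revisited*, arXiv:1711.00233.

[T19] G. M. Tuynman, *The left-regular representation of a super Lie group*, J. Lie Theory 29 (2019), 1–78.

[T26] G. M. Tuynman, *Decomposing super unitary representations using Berezin integration*, arXiv:2610.41829.
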